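\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}
\usetikzlibrary{automata}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exa}[thm]{Example}

\newcommand*\Nat{\mathbb{N}}
\newcommand*\Int{\mathbb{Z}}
\newcommand*\cov{\rightsquigarrow}
\newcommand*\cin{c_{\mathrm{in}}}
\newcommand*\Post{\mathrm{Post}}
\newcommand*\Pre{\mathrm{Pre}}
\newcommand*\best{\mathrm{best}}
\newcommand*\cc[1]{\textup{\textsf{#1}}}

\begin{document}

\title{Coverability in 2-VASS with One Unary Counter is in P}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that coverability in two-dimensional vector addition systems
  with states is decidable in polynomial time if the updates of one
  counter are written in unary and all other numbers in binary.  The
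  best previous bound was \cc{NP}.  The algorithm rests on a normal
  form, adapted from real-time energy functions, which orders cycles by
  the rate at which they trade one counter for the other.  We also show
  that a second unary counter makes coverability \cc{PSPACE}-complete.
  Unless $\cc{P}=\cc{PSPACE}$, this determines which fixed mixtures of
  unary and binary counters admit a polynomial-time algorithm.
\end{abstract}

\maketitle

\section{Introduction}

Many systems manage two resources and can convert one into the other.
Often one resource comes in pieces which are handled a few at a time,
while the other, say \emph{energy} or money, changes by large amounts.
Typical questions about such a system are these:
\begin{itemize}
\item \textit{Is there a way to a given state along which neither
    resource is exhausted?}
\item \textit{Is there one which leaves prescribed amounts of both?}
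\item \textit{Can arbitrarily much of some resource be accumulated?}
\end{itemize}

\begin{figure}[b]
  \centering
  \begin{tikzpicture}[->, shorten >=1pt, auto]
    \node[state] (A) at (0,0) {$A$};
    \node[state] (B) at (4,0) {$B$};
    \path (A) edge[loop left] node {$(+2,-6)$} (A);
    \path (B) edge[loop right] node {$(-3,+15)$} (B);
    \path (A) edge[bend left=15] node {$(0,-10)$} (B);
    \path (B) edge[bend left=15] node {$(0,-30)$} (A);
  \end{tikzpicture}
  \caption{A merchant.  Labels give the change in crates and in coins.}
  \label{fi:merchant}
\end{figure}

Consider the merchant of Fig.~\ref{fi:merchant}.  At market $A$ she can
buy two crates for $6$ coins, and at market $B$ she can sell three
crates for $15$ coins, each as often as she likes.  The journey to $B$
costs $10$ coins and the way back $30$.  She starts at $A$ without
crates and may never be in debt.

If lots could be split, $70$ coins would keep her in business forever.
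As they cannot, she needs $76$.  With this sum she returns from her
first trip with one crate and $75$ coins, and from her second with $80$
coins; repeating these two trips makes her arbitrarily rich.  With $75$
coins she fails.  To see this, value a crate at $3$ coins.  Starting
from $75$ coins, or from a total wealth of at most $72$, she can bring
at most $20$ crates to $B$ and sell at most $18$, so the trip lowers
her wealth by at least $4$.  Thus the outcome depends on rounding, and
a profitable cycle may itself contain long repetitions of other cycles.

Such models are \emph{vector addition systems with states} (VASS), and
the second question above is their \emph{coverability problem}.  For a
fixed number of counters, its complexity depends on whether the updates
are written in unary or in binary.  It is in \cc{NL} if all counters
are unary, and \cc{PSPACE}-complete as soon as two are binary.
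Mazowiecki, Sinclair-Banks and W\k{e}grzycki~\cite{MSW23} studied the
cases in between.  For one binary and one unary counter they proved
membership in \cc{NP}, without a matching lower bound.  For one binary
and several unary counters they recorded that no bound below
\cc{PSPACE} was known.  We show that the first case is in \cc{P} and
that the second is \cc{PSPACE}-complete; see Table~\ref{ta:results}.

\begin{table}
  \centering
  \begin{tabular}{c|ccc}
    & no unary & one unary & $\ge 2$ unary \\ \hline
    no binary & \cc{NL}-complete & \cc{NL}-complete & \cc{NL}-complete \\
    one binary & in $\cc{NC}^2$ & \textbf{in P}
      & \textbf{PSPACE-complete} \\
    $\ge 2$ binary & \cc{PSPACE}-complete & \cc{PSPACE}-complete
      & \cc{PSPACE}-complete
  \end{tabular}
  \medskip
  \caption{Coverability with a fixed number of counters.  The bold
    entries are Theorems~\ref{th:ptime} and~\ref{th:pspace}; the others
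    are quoted from~\cite[Fig.~1]{MSW23}.}
  \label{ta:results}
\end{table}

The method comes from the real-time energy functions of Cachera,
Fahrenberg and Legay~\cite{CFL19}.  In their automata one gains energy
by waiting in a state, at a rate which depends on the state.  They
shift waiting time between neighboring states until the rates along a
path increase strictly.  From this \emph{normal form} they deduce
\emph{local closedness}: after boundedly many rounds, iteration adds
nothing new.  We treat a short cycle as a state in which one can wait,
with the unary counter in the role of time, and shift iterations
between neighboring cycles.  Again the rates become strictly
increasing, except where the unary counter is almost empty.

Unlike time, a counter can be replenished, so a shift may be blocked by
either resource.  Moreover, cycles are indivisible, so a shift stops
\emph{near} zero, with a remainder which can take exponentially many
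values and cannot be ignored.  The central step is to sort these
stopping points into polynomially many totally ordered classes, in each
of which only the greatest element has to be remembered.  An iteration
over these classes then closes after polynomially many rounds.

\subsection*{Related work}

The \cc{PSPACE} upper bound for coverability in fixed dimension goes
back to~\cite{Rac78,RY86}, and hardness for two binary counters is
proved in~\cite{BEF21}.  The case of a single binary counter is treated
in~\cite{ACP20}, from which we borrow the device of cutting a path at a
point of least counter value.

The closest work is~\cite{MSW23}.  Its \cc{NP} algorithm guesses a
compressed run.  To show that one exists, the authors reduce to
polynomially many best short cycles and gather their occurrences;
Definition~\ref{de:loop} and Lemma~\ref{le:cheapest} below are variants
of these two ideas.  They also show that nested repetitions cannot be
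avoided.  We deal with those by acceleration in the style of Karp and
Miller~\cite{KM69}.  The exchange by rates and the ordered classes,
which remove the guessing, are what we add.

An exchange argument of a similar kind solves the gas station
problem~\cite{KMM11}: fill the tank if the next stop is more expensive,
and otherwise buy just enough.  There fuel is divisible and cannot be
sold, and money is an objective rather than a second constraint.

Our lower bound uses Minsky's encoding by prime numbers~\cite{Min67}
and a known way of simulating zero tests by counting the tokens moved
between counters of constant sum~\cite{CLL21,CO22}.  The new point is
that one binary counter can hold both the complementary counter and the
token count.  Related lower bounds for exact reachability, with unary
counters and additional integer counters, are given in~\cite{BCG26}.

\section{Counter Systems with Mixed Encodings}

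\begin{defi}
  A \emph{VASS with $h$ unary counters and one binary counter} is a
  pair $(Q,T)$ of a finite set $Q$ of \emph{states} and a finite set
  $T\subseteq Q\times\{-1,0,1\}^h\times\Int\times Q$ of
  \emph{transitions}.
\end{defi}

A \emph{configuration} is an element of $Q\times\Nat^h\times\Nat$.  A
transition $(q,p,a,q')$ leads from $(q,u,b)$ to $(q',u+p,b+a)$,
provided that both are configurations, and a \emph{run} is a finite
sequence of configurations linked in this way.  We write $c\le d$ if
$c$ and $d$ have the same state and no counter is greater in $c$ than
in $d$.  We say that $c$ \emph{covers} $d$, written $c\cov d$, if some
run leads from $c$ to a configuration $d'\ge d$.

The input to the following problems includes a VASS and an initial
configuration $\cin$.  All numbers, including the initial and target
values of the unary counters, are written in binary.

\begin{prob}[State reachability]\label{pr:state}
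  Given a state $q$, is there a run from $\cin$ to a configuration with
  state $q$?
\end{prob}

\begin{prob}[Coverability]\label{pr:cover}
  Given a configuration $d$, does $\cin\cov d$ hold?
\end{prob}

\begin{prob}[Boundedness]\label{pr:bound}
  Are only finitely many configurations reachable from $\cin$?
\end{prob}

State reachability is coverability of $(q,0,0)$.  Larger updates
written in unary, such as those of Fig.~\ref{fi:merchant}, can be split
into unit updates using extra states.

Until Section~\ref{se:two} we fix a VASS with $h=1$.  We call its unary
counter the \emph{stock} and its binary counter the \emph{energy}.  We
put $n=|Q|$ and let $W\ge 1$ bound the absolute values of the energy
updates.

\section{Monotonicity and Short Runs}

This section collects the standard facts on which the algorithm relies.
For $v\in\Int^2$, let $c+v$ be the result of adding $v$ to the counters
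of $c$.  The relation $\cov$ is transitive, and $c\cov d$ implies
$c+v\cov d+v$ for all $v\in\Nat^2$.  In particular,
\begin{equation}\label{eq:pump}
  c\cov c+v \quad\text{implies}\quad c\cov c+jv
  \qquad(v\in\Nat^2,\ j\in\Nat).
\end{equation}

A \emph{limit} is a triple $(q,\omega,b)$ or $(q,u,\omega)$ with
$u,b\in\Nat$.  We extend $\le$ to limits by making $\omega$ greater
than every natural number.

\begin{lem}\label{le:limit}
  Given a limit $g$ and a configuration $d$, one can decide in
  polynomial time whether some configuration $c\le g$ covers $d$.
\end{lem}

\begin{proof}
  Along any fixed path, a sufficiently large initial value of the
  counter marked $\omega$ keeps that counter non-negative and meets its
  target.  We may therefore erase this counter.  What remains is
  coverability in a VASS with one binary counter, which is decidable in
  polynomial time~\cite{ACP20}.
\end{proof}

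\begin{lem}\label{le:short}
  Given configurations $c,d$ and a number $\ell$ in unary, one can
  compute in polynomial time sets $\Post_\ell(c)$ and $\Pre_\ell(d)$ of
  configurations such that, for all configurations $e$,
  \begin{itemize}
  \item $c$ covers $e$ within $\ell$ transitions iff $e\le f$ for some
    $f\in\Post_\ell(c)$;
  \item $e$ covers $d$ within $\ell$ transitions iff $e\ge g$ for some
    $g\in\Pre_\ell(d)$.
  \end{itemize}
\end{lem}

\begin{proof}
  Start from $c$ and add successors $\ell$ times, keeping only the
  greatest energy for each state and stock.  A transition changes the
  stock by at most $1$, so at most $n(2\ell+1)$ configurations are
  kept.  For $\Pre_\ell(d)$, work backwards and keep least energies.
  The least configuration from which the transition $(q,p,a,q')$ covers
  $(q',u,b)$ is $(q,\max(0,u-p),\max(0,b-a))$, so the same count
  applies.
\end{proof}

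\section{Rates and Normal Forms}

We begin by summarizing short cycles as \emph{loops}, which play the
part of the atomic functions of~\cite{CFL19}.  Sequences of transitions
and iterated loops are then brought into normal form, and normal forms
are cut into pieces with at most one loop each.  The last subsection
computes the closure under such pieces.

\subsection{Loops}

For an integer $a$, let $a^+=\max(a,0)$ and $a^-=\max(-a,0)$.

\begin{defi}\label{de:loop}
  Let $q\in Q$ and $-n\le p\le n$.  An integer $a$ is \emph{admissible}
  for $(q,p)$ if $(q,n,a^-)$ covers $(q,n+p,a^+)$ within $n$
  transitions.  If $a$ is the greatest admissible integer, then
  $(q,p,a)$ is a \emph{loop} at $q$.  The loop is
  \begin{itemize}
  \item \emph{idle} if $p\le 0$ and $a\le 0$;
  \item \emph{free} if $p\ge 0$ and $a\ge 0$, not both zero;
  \item \emph{trading} if $pa<0$, and then its \emph{rate} is
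    $\rho=-a/p>0$.
  \end{itemize}
\end{defi}

There are at most $n(2n+1)\le 3n^2$ loops.  The admissible integers for
$(q,p)$ form a downward-closed set, and if it is non-empty, its maximum
lies in $[-nW,nW]$.  Hence all loops can be found in polynomial time by
binary search and Lemma~\ref{le:short}.

It will be convenient to allow resources to be thrown away.

\begin{defi}
  A \emph{move} from a configuration $(q,u,b)$ to a configuration
  $(q',u',b')$ is one of the following:
  \begin{itemize}
  \item a \emph{step} along a transition $(q,p,a,q')$, where
    $(u',b')\le(u+p,b+a)$;
  \item a \emph{block} $\lambda^k$, for a loop $\lambda=(q,p,a)$ and a
    \emph{count} $k\in\Nat$, where $q'=q$, $u\ge n$, $u'\ge n$ and
    $(u',b')\le(u+kp,b+ka)$.
  \end{itemize}
  A \emph{schedule from $c$ for $d$} is a sequence of consecutive moves
  which starts in $c$ and ends in a configuration $d'\ge d$.  Its
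  \emph{cost} is the number of steps plus $2n^3$ times the number of
  blocks.
\end{defi}

A move stays a move if its source is increased.  We may thus replace
any part of a schedule by one which has the same start and ends at
least as high.

\begin{lem}\label{le:block}
  If there is a block of count $k$ from $c$ to $c'$, then $c$ covers
  $c'$ within $kn$ transitions.  Consequently, $c\cov d$ iff there is a
  schedule from $c$ for $d$.
\end{lem}

\begin{proof}
  Let the loop be $(q,p,a)$.  The points $c_i=c+i(p,a)$ for
  $0\le i\le k$ lie on a segment, both ends of which have stock at
  least $n$ and non-negative energy.  So this holds for every $c_i$.
  For $i<k$ it follows that $c_i\ge(q,n,a^-)$.  Translating the run of
  Definition~\ref{de:loop}, we find that $c_i$ covers $c_{i+1}$ within
  $n$ transitions.  Finally, $c_k\ge c'$.
\end{proof}

\subsection{Normal Form}

Put $L=24n^6$, and call a configuration \emph{low} if its stock is less
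than $L+n$.  The \emph{gap} between two successive blocks of a schedule
consists of the configurations from the end of the first block to the
start of the second, both included.

\begin{defi}\label{de:nf}
  A schedule is in \emph{normal form} if
  \begin{enumerate}
  \item[(N1)] every block has a trading loop and count at least $2n^2$;
  \item[(N2)] any $L$ consecutive steps start in a low configuration;
  \item[(N3)] whenever the gap between successive blocks with loops
    $(q_1,p_1,a_1)$ and $(q_2,p_2,a_2)$ contains no low configuration,
    their rates satisfy $\rho_1<\rho_2$, and the gap contains a
    configuration of energy at most $n^2|a_2|$.
  \end{enumerate}
\end{defi}

Most of the first two conditions comes from minimizing cost.

\begin{lem}\label{le:cheapest}
  A cheapest schedule from $c$ for $d$ satisfies \textup{(N2)}.  Its
  blocks have count at least $2n^2$, and their loops are not idle.
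\end{lem}

\begin{proof}
  A block with an idle loop can be deleted.  By Lemma~\ref{le:block}, a
  block of count less than $2n^2$ can be replaced by fewer than $2n^3$
  steps.  Both changes lower the cost.

  Suppose that $L$ consecutive steps start in a configuration of stock
  at least $L+n$.  Executing their transitions without throwing
  anything away gives a run which ends at least as high.  The plan is
  to collect many similar cycles of this run into one block.

  Cut the run into $24n^5$ parts of $n$ transitions, and choose in each
  part a non-empty factor which is a cycle.  Consider one such cycle,
  with total effect $(p,a)$.  Its \emph{pivot} is a position on it
  where the energy is least; let $q$ be the state there.  If we rotate
  the cycle to start at the pivot, then every prefix has energy effect
  at least $0$ before the wrap-around, and at least $a$ after it.  So
  $a$ is admissible for $(q,p)$, and there is a loop $(q,p,\bar a)$
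  with $\bar a\ge a$.

  Classify the chosen cycles by $q$, by $p$, and by whether $a\ge 0$.
  There are at most $6n^2$ classes, so we can select $4n^3$ cycles from
  one class.  Let $\lambda=(q,p,\bar a)$ be their common loop, and put
  $m=4n^3-1$.  If their energy effects are non-negative, keep the first
  of them; otherwise keep the last.  Delete the other $m$ cycles and
  insert $\lambda^m$ at the pivot of the one which is kept.

  The total stock effect is unchanged.  The absolute stock effects of
  the new moves add up to at most $L$, so the stock is always at least
  $n$.  At each position, the new energy is the old one, minus the
  effects of the deleted cycles before that position, plus $m\bar a$ if
  the block has been passed.  In the non-negative case, the block
  precedes all deleted cycles, and their effects lie in $[0,\bar a]$.
  In the negative case, the block follows all deleted cycles, and their
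  effects are negative and at most $\bar a$.  In both cases the energy
  is nowhere lower than before.

  We have obtained a schedule from $c$ for $d$ whose cost is smaller by
  at least $m-2n^3>0$, a contradiction.
\end{proof}

Call a configuration \emph{free} if its stock is at least $n$ and there
is a free loop at its state.

\begin{lem}\label{le:nf}
  If $c\cov d$, then there is a schedule in normal form from $c$ for
  some $e$, where either $e=d$, or $e$ is free and $e\cov d$.
\end{lem}

\begin{exa}
  The merchant shows condition (N3) on a small scale.  From $A$ to $B$
  the rate rises from $3$ to $5$, and on her two trips she arrives at
  $B$ with only $0$ and $5$ coins.  From $B$ to $A$ the rate falls, and
  she travels with at most one crate.
\end{exa}

\begin{proof}[Proof of Lemma~\ref{le:nf}]
  Take a cheapest schedule from $c$ for $d$.  If it has a block with a
  free loop, let $e$ be the source of the first such block and cut the
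  schedule there; what remains is a cheapest schedule from $c$ for $e$.
  Otherwise let $e=d$.  By Lemma~\ref{le:cheapest}, (N1) and (N2) hold.

  Consider successive blocks $\lambda_1^{k_1}$ and $\lambda_2^{k_2}$,
  with $\lambda_i=(q_i,p_i,a_i)$, whose gap violates (N3).  Intuitively,
  one should carry more stock across the gap if its price is about to
  rise, and less otherwise.  So let $s=1$ if $\rho_1<\rho_2$, and
  $s=-1$ if not.  With $\delta=|p_1p_2|\le n^2$, change the counts to
  \[
    k_1+s\delta/p_1 \qquad\text{and}\qquad k_2-s\delta/p_2\,,
  \]
  and add the integer vector $v=s(\delta,-\delta\rho_1)$ to every
  configuration of the gap.  All other configurations stay as they are.

  We check that the result is a schedule.  The counts are integers and
  change by at most $n$, so they remain non-negative.  If $s=-1$, then
  the energies in the gap increase, and as no configuration in it was
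  low, the stocks are still at least $L+n-n^2\ge n$.  If $s=1$, then
  the stocks increase, and as (N3) was violated, all energies in the
  gap were greater than $n^2|a_2|\ge n^2\rho_2>\delta\rho_1$.  So the
  gap consists of configurations of stock at least $n$.  The effect of
  the first block changes by exactly $v$, and the steps inside the gap
  are merely translated.  The effect of the second block changes by
  $-s(\delta,-\delta\rho_2)$.  Together with $v$, this is a change of
  \[
    \big(0,\;s\delta(\rho_2-\rho_1)\big)\ge(0,0)\,,
  \]
  so the second block still reaches its old end.

  The new schedule has the same cost, the same loops and the same first
  and last configurations.  It is therefore again cheapest, and
  Lemma~\ref{le:cheapest} shows that (N1) and (N2) still hold.  Repeat
  the exchange while this gap violates (N3).  The sign $s$ is always
  the same, so one counter decreases strictly in the gap, and the
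  process stops.  No other gap is affected, so we can treat the gaps
  one after the other.
\end{proof}

\subsection{Slots}

By (N3), every gap has a point where one of the counters is small.  We
now sort such points into classes.  Put $D=n^3+1$.

\begin{defi}
  There are three kinds of \emph{slots}, each with a set of
  configurations as its members:
  \begin{itemize}
  \item the \emph{initial} slot, whose only member is $\cin$;
  \item a \emph{low} slot for each $r\in Q$ and $u<L+n$, with members
    $(r,u,b)$ for all $b\in\Nat$;
  \item a \emph{high} slot for each $r\in Q$, each trading loop
    $\lambda=(q,p,a)$ and each $0\le j<D$, with members $(r,u,b)$ for
    all $u\equiv j\pmod D$ and $b\le n^2|a|$.
  \end{itemize}
  The members of a slot are totally ordered by $\preceq$, which
  compares stocks first and energies second.
\end{defi}

The number $N$ of slots is $O(n^7)$.  A configuration may belong to
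several slots.  In a high slot, $c\preceq c'$ does not imply $c\le c'$,
since $c'$ may have less energy.  The next definition makes sure that
the shortfall can be recovered.

\begin{defi}
  Let $c=(r,u,b)$ be a member of a slot $\kappa$.  A
  \emph{$\kappa$-leg} from $c$ is a schedule from $c$ of the following
  shape.
  \begin{itemize}
  \item If $\kappa$ is initial or low: at most $L$ steps, then at most
    one block, with a trading loop, and then at most $L$ steps.
  \item If $\kappa$ is high, with loop $\lambda$: at most $L$ steps
    during which the energy is never below $b$, then a block $\lambda^k$
    with $k\ge n^2$, and then at most $L$ steps.
  \end{itemize}
  A leg is \emph{long} unless $\kappa$ is high and $k<2n^2$.  We write
  $c\to_\kappa d$ if some $\kappa$-leg from $c$ ends in a configuration
  $d'\ge d$.
\end{defi}

\begin{lem}\label{le:cut}
  Suppose there is a schedule in normal form from $\cin$ for $d$.  Then
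  there are slots $\kappa_0,\dotsc,\kappa_m$, of which exactly
  $\kappa_0$ is initial, and members $c_i$ of $\kappa_i$ such that,
  with $c_{m+1}=d$, we have $c_i\to_{\kappa_i}c_{i+1}$ by a long leg
  for all $0\le i\le m$.
\end{lem}

\begin{proof}
  Assign the first configuration to the initial slot.  Cut the schedule
  at every later low configuration, assigning it to its low slot.  In
  each gap without low configurations, also cut at a configuration of
  least energy.  By (N3), this configuration is a member of a high slot
  whose loop is that of the next block, and we assign it there.

  Every gap has been cut, so each piece has at most one block.  No
  piece has $L+1$ consecutive steps, for by (N2) the last $L$ of them
  would start in a low configuration inside the piece.  A piece which
  starts in a high slot contains the next block, and up to that block
  its energy does not fall below the initial value.  By (N1), all
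  pieces are long legs.
\end{proof}

The following lemma is the reason for keeping only one member of each
slot.  Its second part says that returning to a slot with a greater
member reveals an unbounded counter.

\begin{lem}\label{le:replace}
  Let $c=(r,u,b)$ and $c'=(r,u',b')$ be members of a slot $\kappa$ with
  $c\preceq c'$.
  \begin{enumerate}
  \item If $c\to_\kappa d$ by a long leg, then $c'\to_\kappa d$.
  \item Suppose that $c\ne c'$ and $c\to_\kappa e\cov c'$ for some $e$.
    Then $c'$ covers every configuration below $(r,u',\omega)$ if
    $u'=u$, and every configuration below $(r,\omega,b')$ if $u'>u$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let first $u'=u$, so that $c'=c+v$ with $v=(0,b'-b)\in\Nat^2$.
  Translating a leg by $v$ proves~(1).  In~(2) we have $c\cov c+v$ with
  $v\ne(0,0)$, hence $c'\cov c'+v$, and~\eqref{eq:pump} applies.

  Now let $u'>u$.  Then $\kappa$ is high, say with loop
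  $\lambda=(q,p,a)$, and
  \[
    u'-u\ge n^3+1\ge n^2|p|+1\,,\qquad b'-b\ge -n^2|a|\,.
  \]
  Take a $\kappa$-leg from $c$, and let its block $\lambda^k$ lead from
  $f$ to $g$.  Translate the steps before the block by
  $v=(u'-u,b'-b)$.  Their energies were at least $b$ and are now at
  least $b'$, so we get steps from $c'$ to $f+v$ as required in a leg.
  Let $k'=k+n^2$ if $a>0$, and $k'=k-n^2$ if $a<0$.  Then $k'\ge 0$,
  and because $p$ and $a$ have opposite signs,
  \[
    f+v+k'(p,a)=f+k(p,a)+v+n^2(-|p|,|a|)\ge g+(1,0)\,.
  \]
  Thus $\lambda^{k'}$ is a block from $f+v$ to $g+(1,0)$, and also one
  from $f+v$ to $g$.

  If the leg is long, then $k'\ge n^2$, and continuing from $g$ as
  before gives a $\kappa$-leg from $c'$.  This proves~(1).  For~(2),
  apply the construction to the leg for $e$.  It gives
  $c'\cov g+(1,0)$, and $g\cov e\cov c'$.  Hence $c'\cov c'+(1,0)$,
  and~\eqref{eq:pump} applies.
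\end{proof}

For slots $\kappa,\kappa'$ and a member $c$ of $\kappa$, let
$\best(\kappa,c,\kappa')$ be the $\preceq$-greatest member $d$ of
$\kappa'$ with $c\to_\kappa d$, if there is one.  Write $\|c\|$ for the
sum of the counters of $c$, and put $H=(1+nW)(1+2L(W+1))$.

\begin{lem}\label{le:leg}
  If $c\to_\kappa d$, then $\|d\|+1\le H(\|c\|+1)$.  The relation
  $c\to_\kappa d$ can be decided, and $\best(\kappa,c,\kappa')$ can be
  computed, in polynomial time.
\end{lem}

\begin{proof}
  A step increases $\|\cdot\|$ by at most $W+1$.  Each iteration of a
  trading loop decreases one counter by at least $1$ and increases the
  other by at most $nW$.  So a block of a leg has count at most
  $\|f\|$, where $f$ is its source, and multiplies $\|\cdot\|$ by at
  most $1+nW$.  The bound follows.

  Legs without a block are handled by Lemma~\ref{le:short}.  For the
  others, let $F=\Post_L(c)$ if $\kappa$ is initial or low.  If
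  $\kappa$ is high and $c=(r,u,b)$, let $F=\Post_L((r,u,0))+(0,b)$.
  There is a leg for $d$ with loop $(q,p,a)$ iff there are
  $(q,u_1,b_1)\in F$ with $u_1\ge n$, $(q,u_2,b_2)\in\Pre_L(d)$, and an
  integer $k$ such that
  \[
    u_1+kp\ge\max(n,u_2)\,,\qquad b_1+ka\ge b_2\,.
  \]
  Here $k\ge 0$ and any trading loop is allowed if $\kappa$ is initial
  or low; if $\kappa$ is high, then $k\ge n^2$ and the loop is that of
  $\kappa$.  There are polynomially many choices of the loop and the
  two configurations, and each leaves an interval for $k$.

  The set of all $d$ with $c\to_\kappa d$ is downward closed and
  bounded as above.  Hence $\best$ is found by binary search, first for
  the greatest stock permitted by $\kappa'$ which can be obtained with
  energy $0$, and then for the greatest permitted energy.
\end{proof}

\subsection{Local Closure}

The algorithm maintains a set $\Omega$ of limits and a table with at
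most one \emph{entry} for each slot.  An entry of $\kappa$ is a member
$c$ of $\kappa$ with a \emph{history}
\[
  (\kappa_0,c_0),\dotsc,(\kappa_j,c_j)=(\kappa,c)\,.
\]
In a history, the slots are pairwise distinct, $c_0=\cin$, each $c_i$
has at some time been the entry of $\kappa_i$, and
$c_i\to_{\kappa_i}c_{i+1}$ for $i<j$.

At the start, $\Omega$ is empty and only the initial slot has an entry.
The algorithm proceeds in rounds, and the table changes only at the end
of a round.  In each round it examines every entry $(\kappa,c)$ and
every non-initial slot $\kappa'$ for which
$d=\best(\kappa,c,\kappa')$ exists.  Let $d=(r,u,b)$.  There are three
cases.
\begin{enumerate}
\item[(a)] If $\kappa'$ has an entry $c'\succeq d$, do nothing.
\item[(b)] Otherwise, if the history of $(\kappa,c)$ contains a pair
  $(\kappa',c'')$, add a limit to $\Omega$: it is $(r,u,\omega)$ if
  $c''$ has stock $u$, and $(r,\omega,b)$ if not.
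\item[(c)] Otherwise, \emph{propose} $d$ for $\kappa'$, with the
  history of $(\kappa,c)$ extended by $(\kappa',d)$.
\end{enumerate}
At the end of the round, each slot which has received proposals takes a
greatest one as its entry.  Entries thus only increase.  The iteration
stops after the first round without proposals.

\begin{lem}\label{le:closed}
  The iteration stops after at most $N$ rounds and takes polynomial
  time.
\end{lem}

\begin{proof}
  Suppose that an entry is examined in two successive rounds.  For each
  $\kappa'$, the configuration $d$ and the history are the same both
  times.  If case (a) or (c) applied the first time, then (a) applies
  the second time.  If (b) applied, then (a) or (b) does.  So an entry
  makes proposals only in the round following its installation.

  By induction, a proposal in round $j$ has a history of length $j+1$.
  The slots in a history are distinct, so round $N$ has no proposals.
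  By Lemma~\ref{le:leg}, all configurations $d$ which are computed
  satisfy $\|d\|<H^N(\|\cin\|+1)$, so they have polynomially many bits.
  Each round computes at most $N^2$ values of $\best$.
\end{proof}

Let $\Phi$ be the set of all $d$ such that $c\to_\kappa d$ for some
final entry $(\kappa,c)$.  By Lemma~\ref{le:leg}, $\Phi$ is finite and
downward closed, its elements have polynomially many bits, and
membership in it is decidable in polynomial time.

It remains to account for free loops.  For each free loop $(q,p,a)$
with $(q,n,0)\in\Phi$, the algorithm adds one more limit to $\Omega$,
which it finds by binary search:
\begin{itemize}
\item if $p>0$, the limit $(q,\omega,b)$ for the greatest $b$ with
  $(q,n,b)\in\Phi$;
\item if $p=0$, the limit $(q,u,\omega)$ for the greatest $u$ with
  $(q,u,0)\in\Phi$.
\end{itemize}
After this, every free configuration in $\Phi$ lies below a limit in
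$\Omega$.  Let $\Psi$ be the set of configurations which are covered by
some configuration below a limit in $\Omega$.  Note that $\Psi$ is
closed under $\cov$.

\begin{prop}\label{pr:repr}
  For every configuration $d$, we have $\cin\cov d$ iff
  $d\in\Phi\cup\Psi$.
\end{prop}

\begin{proof}
  By Lemma~\ref{le:block} and the histories, $\cin$ covers all entries,
  all computed values of $\best$, and all elements of $\Phi$.  Consider
  a limit added in case (b).  The configuration $c''$ was once the
  entry of $\kappa'$, and case (a) did not apply, so $c''\prec d$.  The
  history, extended by $d$, gives $c''\to_{\kappa'}e\cov d$ for some
  $e$.  By Lemma~\ref{le:replace}(2), $d$ covers all configurations
  below the limit, and hence so does $\cin$.  For the limits added at
  the end, the same follows by iterating the free loop.  Thus $\cin$
  covers every element of $\Phi\cup\Psi$.

  For the converse, suppose first that there is a schedule in normal
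  form from $\cin$ for $d$.  Take $\kappa_i$ and $c_i$ as in
  Lemma~\ref{le:cut}.  We show by induction on $0\le i\le m$ that
  \begin{equation}\label{eq:ind}
    c_{i+1}\in\Psi\,,\quad\text{or}\quad
    \kappa_i\text{ has a final entry }\hat c_i
    \text{ with }\hat c_i\to_{\kappa_i}c_{i+1}\,.
  \end{equation}
  For $i=0$ this holds with $\hat c_0=\cin=c_0$.  Let $i\ge 1$.  If
  $c_i\in\Psi$, then $c_{i+1}\in\Psi$.  Otherwise
  $\hat c_{i-1}\to_{\kappa_{i-1}}c_i$, so
  $d'=\best(\kappa_{i-1},\hat c_{i-1},\kappa_i)$ exists and
  $d'\succeq c_i$.  The last round examined $d'$ and made no proposal.
  If case (a) applied, then $\hat c_i\succeq d'\succeq c_i$, and
  Lemma~\ref{le:replace}(1) gives $\hat c_i\to_{\kappa_i}c_{i+1}$.  If
  case (b) applied, then $d'$ lies below a limit in $\Omega$.  The same
  lemma gives $d'\to_{\kappa_i}c_{i+1}$, so $c_{i+1}\in\Psi$.  This
  proves~\eqref{eq:ind}, and for $i=m$ we obtain $d\in\Phi\cup\Psi$.

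  Now let $\cin\cov d$ be arbitrary, and take $e$ as in
  Lemma~\ref{le:nf}.  We have just shown that $e\in\Phi\cup\Psi$.  If
  $e=d$ we are done.  Otherwise $e$ is free, so if it is in $\Phi$,
  then it lies below a limit in $\Omega$.  Hence $e\in\Psi$, and
  $e\cov d$ gives $d\in\Psi$.
\end{proof}

\section{Complexity}

\subsection{One Unary Counter}

The table and the set $\Omega$ do not depend on a target, and together
they describe everything which $\cin$ covers.  All three problems can
be answered from them.

\begin{thm}\label{th:ptime}
  For VASS with one unary and one binary counter,
  Problems~\ref{pr:state}, \ref{pr:cover} and~\ref{pr:bound} are
  decidable in polynomial time.
\end{thm}

\begin{proof}
  By Lemma~\ref{le:closed}, the final table and $\Omega$ are computed
  in polynomial time.  Membership in $\Phi$ is decided by
  Lemma~\ref{le:leg} and membership in $\Psi$ by Lemma~\ref{le:limit}.
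  With Proposition~\ref{pr:repr}, this solves coverability, and hence
  state reachability.

  Finitely many configurations are reachable from $\cin$ iff finitely
  many are covered by it.  As $\Phi$ is finite, this is the case iff
  $\Psi$ is finite, that is, iff $\Omega$ is empty.
\end{proof}

\subsection{Two Unary Counters}\label{se:two}

The preceding theorem cannot be extended to more counters unless
$\cc{P}=\cc{PSPACE}$.

\begin{thm}\label{th:pspace}
  For every fixed $h\ge 2$, coverability for VASS with $h$ unary
  counters and one binary counter is \cc{PSPACE}-complete.
\end{thm}

\begin{proof}
  Coverability is in \cc{PSPACE} for every fixed number of
  counters~\cite{Rac78,RY86}.  It suffices to prove hardness for $h=2$.

  A \emph{Boolean program} is a finite graph with an initial and a
  target vertex, together with variables $X_1,\dotsc,X_m$ which are
  initially $0$.  Each edge has the form ``require $X_i=v$, then set
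  $X_i$ to $v'$'', with $v,v'\in\{0,1\}$.  Reachability of the target
  is \cc{PSPACE}-hard, as such a program can simulate a linear bounded
  automaton by keeping the state and the head position in the vertex.

  We first translate the program into an automaton with two counters
  $u_1,u_2$, unit increments and decrements, and zero tests.  Let
  $\pi_{i,v}$ be the first $2m$ primes; their values are polynomial in
  $m$.  Encode a valuation by $u_1=\prod_i\pi_{i,X_i}$ and $u_2=0$.
  For positive integers $\pi,\pi'$, consider the routine
  \begin{quote}
    repeat (decrement $u_1$ $\pi$ times, increment $u_2$);
    test $u_1=0$;\\
    repeat (decrement $u_2$, increment $u_1$ $\pi'$ times);
    test $u_2=0$.
  \end{quote}
  Started in $(x,0)$, it can be completed iff $\pi$ divides $x$, and it
  then ends in $(x\pi'/\pi,0)$.  An edge of the program is simulated
  with $\pi=\pi_{i,v}$ and $\pi'=\pi_{i,v'}$.  The initial encoding is
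  produced from $(0,0)$ by one increment and $m$ calls with $\pi=1$.
  From the target vertex, the automaton enters a final state $q_f$ in
  which it can only decrement the counters.  Thus it can go from its
  initial configuration $(q_0,0,0)$ to $(q_f,0,0)$ iff the program
  reaches its target.  Along all its runs from $(q_0,0,0)$ we have
  $u_1+u_2\le K$, where $K$ is the $m$-th power of the greatest prime
  used.

  Next we remove the zero tests, using a binary counter $b$.  Let
  $M=K+2$, and associate with the counter values $(u_1,u_2,b)$ the
  integers
  \[
    z=K-u_1-u_2 \qquad\text{and}\qquad s=b-Mz\,.
  \]
  The VASS starts in $(q_0,0,0,MK)$, where $s=0$.  Every increment of
  the automaton also subtracts $M$ from $b$, and every decrement adds
  $M$ to $b$.  These transitions preserve $s$.  A test $u_1=0$ is
  replaced by a chain of four new states, entered and linked by
  transitions without effect.  They carry, in this order, self-loops
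  with effects
  \[
    (1,-1,1)\,,\qquad(0,1,1-M)\,,\qquad(0,-1,1+M)\,,\qquad(-1,1,1)\,,
  \]
  and the chain is left by a transition with effect $(0,0,-2K)$.  Each
  self-loop increases $s$ by $1$.  Tests $u_2=0$ are treated
  symmetrically.

  Suppose the chain is entered with values $u_1,u_2,z$ and $s\le 0$.
  Then $z\ge 0$, because $b\ge 0$.  Let $k_1,\dotsc,k_4$ be the numbers
  of iterations of the four self-loops.  Clearly $k_1\le u_2$.  We also
  have $k_2\le z$: after $z+1$ iterations of the second self-loop, $b$
  would be at most $-M+k_1+z+1\le -M+K+1<0$.  Non-negativity of the
  unary counters gives $k_3\le u_2-k_1+k_2$ and $k_4\le u_1+k_1$.
  Therefore
  \[
    k_1+k_2+k_3+k_4\le u_1+u_2+k_1+2k_2\le u_1+2u_2+2z=2K-u_1\,.
  \]
  So passing through the chain does not increase $s$.  It preserves $s$
  only if $u_1=0$, $k_1=k_4=u_2$ and $k_2=k_3=z$, and then all three
  counters are restored.  Conversely, if $u_1=0$, $s=0$ and $z\ge 0$,
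  then these counts are feasible, since $u_1$, $u_2$, $z$ and $s$, and
  with them $b=Mz+s$, stay non-negative.

  It follows that a run of the automaton to $(q_f,0,0)$ yields a run of
  the VASS to $(q_f,0,0,MK)$.  In the other direction, take a run of
  the VASS which covers $(q_f,0,0,MK)$.  By induction, $s$ does not
  increase from one state of the automaton to the next, and so $s\le 0$
  in all these states.  At the end, $Mz+s\ge MK$ and $z\le K$, which
  forces $s=0$ and $z=K$.  Hence every chain has preserved $s$, every
  zero test was simulated correctly, and the automaton reaches
  $(q_f,0,0)$.  The VASS has polynomially many states, and $K$ and $M$
  have polynomially many bits, so the reduction takes polynomial time.
\end{proof}

\section{Conclusion}

With one binary counter, coverability is decidable in polynomial time
in the presence of one unary counter, and it is \cc{PSPACE}-complete in
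the presence of two.  The algorithm carries the rate normal form of
real-time energy functions over to a setting in which both resources
are discrete and renewable.  It yields a polynomial-size description of
all coverable configurations, and so decides boundedness as well.

We have made no attempt to optimize the exponents, and the $O(n^7)$
slots are likely to be far more than necessary.  We do not know whether
the problem of Theorem~\ref{th:ptime} is \cc{P}-hard or, like the case
of a single counter, admits an efficient parallel algorithm.

Two extensions would need further ideas.  For B\"uchi acceptance one
has to detect cycles of effect exactly zero, whereas our iteration
notices only strict improvements.  For exact reachability, or for zero
tests on the unary counter, resources can no longer be thrown away, and
Lemma~\ref{le:replace} does not apply.

\end{document}
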